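# Worst-Case Optimal Bidding of Thermal Loads in Real-Time Power Markets

Claude

*Autonomous unpublished manuscript*

***Abstract*—A building can buy heat early when power is cheap, but the stored heat leaks away. We determine how closely its cost can be guaranteed to track that of perfect foresight when prices vary arbitrarily within a factor θ. For a wide comfort band and fast clearing, the optimal cost ratio is given exactly by a first-order differential equation and is attained by a fixed bid curve. It grows as $\sqrt{\theta/e}$ and is strictly below the optimal ratio for lossless storage, whereas every linear bid has a ratio of order at least $\theta^{2/3}$. An adaptive curve extends the guarantee to any adequate heater rating and to arbitrary convex supply curves. For a fixed comfort band the optimal ratio grows as $\sqrt{\theta/2}$.**

***Index Terms*—power system economics, power demand, load modeling, transactive control, competitive analysis**

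## I. Introduction

Power markets that clear every few minutes allow buildings to use their thermal mass as storage. Hô and Chassin [1] studied a thermostat whose bid falls linearly with temperature and showed that it saves money in steady state under a sinusoidal price. They noted that price spikes could either help or hurt, and that discrete models were needed. Bidding thermostats have since been tested in the field [2], placed in a mechanism-design framework [3], and examined for synchronization [4]. These studies do not identify the best bid when prices follow no model.

The usual measure for that question is the competitive ratio, the worst-case ratio of a controller's cost to the cost under perfect foresight [5]. Suppose prices lie in $[m,1]$ and let $\theta=1/m>1$. For storage that does not leak, Chau, Zhang and Chen [6] obtained the ratio $\sqrt\theta$. Building on one-way trading and $k$-search [7] [8], Yang *et al.* [9] obtained the optimal ratio $\beta$, even for arbitrary demand. It is given by

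$$\beta\ln\frac{1-m}{1-1/\beta}=1,\qquad \beta\sim\sqrt{\theta/2}. \tag{1}$$

Related work treats smoothing penalties [10] and holding costs [11]. Leaking storage has been studied with stochastic inputs [12], for regret against a fixed class of policies [13], for welfare on networks [14], and for industrial pre-cooling [15]. To our knowledge, the optimal cost ratio of a leaking thermal load was not known.

In this study we first show in an iterative model that the linear bid is far from optimal. A continuous model then supplies a new bid curve, which we prove optimal in the iterative model as clearing becomes fast. We next remove the assumptions of an ample heater and a price-taking load, and finally treat narrow comfort bands. We borrow the idea of guarding against a sudden adverse price from [7], the use of potentials and work functions from [5], and the splitting of demand into separate purchases from [6] [9].

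## II. Iterative model

As in [1], the temperature obeys $dT/dt=bQ-r(T-T_{out})$ and must stay in $[T_{min},T_{max}]$, with $T_{out}<T_{min}$ constant. Cooling is symmetric. The market clears at intervals $h$. The power $Q$ can be modulated and is constant between clearings, so $T$ is monotone on each interval. In terms of the *level* $x=(T-T_{out})/(T_{min}-T_{out})$,

$$x_k=\rho x_{k-1}+q_k,\qquad 1\le x_k\le U,\qquad x_0=1, \tag{2}$$

where $\rho=e^{-rh}$, $U>1$ is the level of $T_{max}$, and $q_k\ge0$ is proportional to the energy bought. Holding level 1 takes $d=1-\rho$ per step.

Until Section IV, the controller sees a price $p_k\in[m,1]$ and may buy any quantity at that price. Its cost over $n$ steps is $C_n$. Let $\mathrm{OPT}_n$ be the least cost of a schedule that knows all prices and need only keep its levels $y_k\ge1$. Let $\mathrm{OPT}^U_n\ge\mathrm{OPT}_n$ be the least cost when $y_k\le U$ is also required. A controller, possibly randomized, *has ratio* $a$ if

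$$\mathbb E\,C_n\le a\,\mathrm{OPT}_n+\text{const} \tag{3}$$

for every fixed price sequence and every $n$, with a constant independent of both. Such a guarantee also holds against $\mathrm{OPT}^U$.

A bid curve $B(x)$ is described by its inverse $X(p)$, the level up to which the load buys at price $p$:

$$x_k=\max\{\rho x_{k-1},X(p_k)\}. \tag{4}$$

We will need the cost of a *spike*, meaning $\ell$ consecutive steps at price 1. Let the spike start at level $x\le\rho^{-\ell}$ and end at level $x'$. Since $q_k\ge\rho\ln(x_k/\rho x_{k-1})$, the lowest trajectory $\max\{1,\rho^ix\}$, which ends at 1, costs at least $\rho\ln(\rho^{-\ell}/x)$. Any trajectory costs $x'-x$ plus $d$ times the sum of its levels before each step. Hence

$$\text{cost of spike}\ \ge\ x'-1+\rho\ln(\rho^{-\ell}/x). \tag{5}$$

The linear bid of [1], with its cut-offs, is $X(p)=\min\{c_2,\max\{1,c_0-c_1p\}\}$, where $c_1\ge0$ and $1\le c_2\le U$. Suppose it has ratio $a$ and that $\rho\ge1/2$. Put $\hat x=X(m)$ and consider three periodic price patterns.

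First, if $X(p)=1$, alternate $p$ and 1. Per period the load pays more than $d$ and the benchmark at most $3pd$. So either $a>\theta/3$, or $X>1$ on $[m,1/(3a)]$. In the latter case $X$ is concave on that interval, and its midpoint $\hat p\ge1/(6a)$ satisfies $X(\hat p)\ge\hat x/2$.

Second, follow the price $m$ by a spike with $e\hat x\le\rho^{-\ell}<e\hat x/\rho$. The load pays at least $\rho$ by (5), and the benchmark at most $me\hat x/\rho$. Thus $\hat x\ge\rho^2\theta/(ea)$.

Third, follow $m$ by $\ell-1$ prices equal to 1 and then by $\hat p$, where $4\le\rho^{-\ell}<4/\rho$. The load buys at least $\hat x/4$ at prices of $\hat p$ or more, while the benchmark pays at most $4m/\rho$. Thus $a^2\ge\rho\theta\hat x/96$. Together these give $a^3\ge\rho^3\theta^2/(96e)$, and so the following.

**Result 1.** *For $\rho\ge1/2$, every linear bid has ratio at least $\rho\,\theta^{2/3}/7$, whatever its slope, intercept and cut-off, even when $U=\infty$.*

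## III. Continuous model

To find a better curve, imagine that the price falls quickly and continuously from $1/a$ to $p$ and then spikes. A benchmark that heats to level $y$ pays $p(y-1)$. The load pays for its purchases during the fall, and then about $\ln(y/X(p))$. For a target ratio $a$ the most damaging level is $y=1/(ap)$. Requiring the ratio to equal $a$ for every $p$ gives

$$p(X-1)+\int_p^{1/a}(X(t)-1)\,dt+\ln\frac1{apX}=1-ap. \tag{6}$$

This argument is only motivation. We *define* $X$, for $a>1$, by the equivalent equation

$$\Big(\frac1X-p\Big)X'=a-\frac1p,\qquad X(1/a)=1, \tag{7}$$

solved toward lower prices, and set $X=1$ on $[1/a,1]$. With $v=pX$ and $g(v)=\ln v-v$, equation (7) reads

$$\frac{d}{dp}\,g(v)=a-X. \tag{8}$$

As long as $X\le a$, the product $v$ therefore increases with $p$ and is at most $1/a$. So (7) is nonsingular, $X'<0$ for $p<1/a$, and $\ln X\ge ap-1-\ln(ap)$. It follows that $X$ reaches $\min\{a,U\}$ at some price $\mu(a,U)\in(0,1/a)$.

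This price is continuous in $a$. It is strictly decreasing, because raising $a$ starts the curve at a lower price and reduces $|X'|$ at every $(p,X)$. It tends to 1 as $a\to1$, by the bound on $\ln X$, and to 0 as $a\to\infty$. There is thus a unique $\alpha=\alpha(\theta,U)$ with

$$\mu(\alpha,U)=m. \tag{9}$$

Unless stated otherwise, $X$ now denotes the curve for $a=\alpha$. Put $\bar x=\min\{\alpha,U\}$, let $B:[1,\bar x]\to[m,1/\alpha]$ be the inverse of $X$, and let $G(x)=\int_1^xB$. Since $xB(x)\le1/\alpha$, we have $0\le G\le(\ln\alpha)/\alpha$.

*The guarantee.* We return to the iterative model, with any $\rho$. Let $\chi(t)=t$ for $t\le1$ and $\chi(t)=1+\ln t$ for $t\ge1$. For a load at level $x\in[1,\bar x]$ and a benchmark at level $y\ge1$, define

$$W(x,y)=\chi(\alpha B(x)y)-\alpha B(x)-G(x). \tag{10}$$

By (6), $W=\ln(y/x)$ when $\alpha By\ge1$. Otherwise $W=\alpha B(y-1)-G$. We extend $W$ continuously to $x<1$ by $\ln(y/x)$. It has three properties.

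(a) For $x\ge1$, $W_y\le\alpha B(x)$.

(b) For $x>1$, $W_x\le-B(x)$, because $B'<0$ and $xB\le1$. For $x<1$, $W_x<-1$. Hence $px+W(x,y)$ is nonincreasing in $x$ for $x\le X(p)$.

(c) $W(\gamma x,\gamma y)\le W(x,y)$ if $\gamma\le1$ and $\gamma y\ge1$. Indeed, $xW_x+yW_y=0$ where $W=\ln(y/x)$. Elsewhere (7) gives $xB'=-B(1-xB)/(1-\alpha B)$, so

$$xW_x+yW_y=\frac{(\alpha-x)\,B\,(1-\alpha By)}{1-\alpha B}\ge0 .$$

Consider a step at price $p$ that takes $(x,y)$ to $(x',y')$, with $x'$ given by (4). Let $\gamma=\max\{\rho,1/y\}$, so that $y'\ge\gamma y\ge1$. Then

$$px'+W(x',\gamma y)\le p\gamma x+W(\gamma x,\gamma y). \tag{11}$$

If $x'>\gamma x$, then $x'=X(p)$ and (11) follows from (b). If $x'<\gamma x$, then $\gamma>\rho$, so $\gamma y=1$. In that case (11) holds because $pt+W(t,1)=pt-G(t)$ is nondecreasing for $t\ge X(p)$.

Now apply (a) with $B(x')\le p$, then (11), then (c) and $x\le\alpha y$:

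$$\begin{aligned}p(x'-\rho x)+W(x',y')&\le p(\gamma-\rho)x+W(\gamma x,\gamma y)+\alpha p(y'-\gamma y)\\&\le W(x,y)+\alpha p(y'-\rho y).\end{aligned}$$

Summing over the steps, with $W(1,1)=0$ and $W\ge-G\ge-1$, gives

$$C_n\le\alpha\,\mathrm{OPT}_n+1. \tag{12}$$

*Optimality.* The mean schedule of a randomized controller is feasible, causal and has the same expected cost, so we need only consider deterministic controllers. Fix $1<a<\alpha$. For this argument, let $X$ be the curve (7) for this $a$, and put $p_*=\max\{m,\mu(a,\infty)\}$. Since $\mu(a,U)>m$, either $X(p_*)=a$ or $X(p_*)>U$. Choose a large integer $N$ and let $\varepsilon=(1/a-p_*)/N$.

Prices are offered in rounds. Within a round, whose starting level we call $x_0$, the prices are $p_i=\max\{p_*,1/a-i\varepsilon\}$ for $i=1,2,\dots$, until the first step $j$ with $x_j<X(p_j)$. Put $p=p_j$ and $y=1/(ap)\ge X(p)$. The round ends with a spike for which $y\le\rho^{-\ell}<y/\rho$.

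Summation by parts gives the cost before the spike as

$$p(x_j-1)-p_1(x_0-1)+\sum_{i<j}(p_i-p_{i+1})(x_i-1)+d\sum_{i\le j}p_ix_{i-1}. \tag{13}$$

Since $x_i\ge X(p_i)$ for $1\le i<j$, the first sum is at least $\int_p^{1/a}(X-1)-\varepsilon(y-1)$. For $N<i\le j$ we have $U\ge x_{i-1}\ge X(p_*)$, which forces $X(p_*)=a$. The last term is therefore at least $ad\sum p_i-Nd$. By (5), the spike costs at least $x_{end}-1+\ln(y/x_j)-d\ln\theta$.

The function $pt-\ln t$ decreases for $t<1/p$, so replacing $x_j$ by $X(p)$ only lowers the total. With $c=d\sum p_i+p(y-1)$, identity (6) then gives

$$\text{cost of round}\ \ge\ x_{end}-x_0+(a-\varepsilon\theta)\,c-d(N+\ln\theta). \tag{14}$$

A benchmark that holds level 1 and heats to $\rho^{-\ell}$ at step $j$ ends the round at level 1 and pays at most $c+d/\rho$. Also $c\ge1/a-p\ge\varepsilon$. The terms $x_{end}-x_0$ telescope over rounds, so for small $d$ the ratio is at least $a-2\varepsilon\theta$. If some round never ends, the load stays at level $a$ or above at the constant price $p_*$, and its ratio is at least $a$. Finally, $a$ may be taken close to $\alpha$ and $\varepsilon$ close to 0. The benchmark used here never exceeds level $\theta/(a\rho)$.

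*The value of the ratio.* Let $\alpha^*=\alpha(\theta,\infty)$, so that $\alpha(\theta,U)=\alpha^*$ whenever $U\ge\alpha^*$. The bound $v(m)\le1/\alpha^*$ gives $\alpha^{*2}\le\theta$. Equation (6) at $p=m$ gives $\alpha^{*2}=\theta\exp(G(\alpha^*)+\alpha^*/\theta-1)$. Hence

$$\frac\theta e<\alpha^{*2}\le\frac\theta e\,\exp\frac{1+\ln\alpha^*}{\alpha^*}. \tag{15}$$

To compare $\alpha^*$ with (1), define on $[m,1/\beta]$

$$\phi=\beta\ln\frac{1-p}{1-1/\beta},\qquad \hat v=\beta p-(1-p)(1-\phi).$$

Then $\hat v'=1-\phi$, $\hat v(m)=\beta m$ and $\hat v(1/\beta)=1/\beta$. In the interior $\hat v>p$, and so $g(\hat v)'<(1/p-1)(1-\phi)=\beta-\hat v/p$.

Suppose $\alpha^*\ge\beta$, and let $D=g(v)-g(\hat v)$ on $[m,1/\alpha^*]$, with $v$ taken for $a=\alpha^*$. Then $D(m)\ge0$, and (8) gives $D'>-(v-\hat v)/p$. The right side is a bounded multiple of $D$, so $D(1/\alpha^*)>0$. This contradicts $v(1/\alpha^*)=1/\alpha^*\le\hat v(1/\alpha^*)$. We have established the main result.

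**Result 2.** *For every clearing interval, the bid curve defined by (7) and (9) has ratio $\alpha(\theta,U)$. Given any smaller number, no controller has that ratio once $\rho$ is close enough to 1, even with memory and randomization. If $U>\theta/\alpha^*$, both statements also hold against $\mathrm{OPT}^U$, with $\alpha=\alpha^*$. Moreover, $\alpha^*<\beta$ for every $\theta>1$, and $\alpha^*\sim\sqrt{\theta/e}$ as $\theta\to\infty$.*

## IV. Supply-limited model

A real heater has a finite rating, and a large load moves the price. We now let step $k$ cost $f_k(q)$ for $0\le q\le K_k$, where $d\le K_k<\infty$. Each $f_k$ is convex, with $f_k(0)=0$ and marginal prices in $[m,1]$. The offers $(f_k,K_k)$ are otherwise arbitrary, are revealed one at a time, and bind the benchmark as well. Put $f_k^*(p)=\max_q[pq-f_k(q)]$. Its largest maximizer $S_k(p)$ is the supply curve, and $(f_k^*)'=S_k$ almost everywhere.

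Rule (4) may now be infeasible, so we let the bid curve adapt to past offers. In this section $m_0=\rho m$, and $\alpha$, $\bar x$ and $X$ refer to the slightly wider price range $[m_0,1]$. For $p$ in that range define

$$J_k(p)=\max\Big[\chi(\alpha py_k)-\alpha\sum_{i\le k}f_i(y_i-\rho y_{i-1})\Big], \tag{16}$$

where the maximum is over feasible benchmark schedules. Thus $J_0(p)=\chi(\alpha p)$. Each $J_k$ is Lipschitz. Where it is differentiable, $J_k'(p)=\min\{\alpha y,1/p\}$ for the final level $y$ of any maximizer. In particular, $J_0'\le J_k'\le1/p$.

Let $V$ be the inverse of $g:(0,1]\to(-\infty,-1]$, extended by $V(s)=1$ for $s>-1$. Define $s_k$, $X_k$ and $F_k$ by

$$\begin{gathered}s_k'=J_k'-\frac{V(s_k)}p,\qquad s_k(m_0)=g(m_0\bar x),\\ X_k=\frac{V(s_k)}p,\qquad F_k=s_k-J_k .\end{gathered} \tag{17}$$

Thus $F_k'=-X_k$. A solution exists because $V$ is bounded and continuous. Because $V$ is nondecreasing, the solution is unique and is monotone in the forcing term $J_k'$ and in the initial value. By (8), $s_0=g(pX)$, so $X_0=X$ and $s_0$ is nondecreasing. We extend $s_0$ by $-1$ for $p>1$, where it still solves (17).

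*Shape of the curve.* By comparison, $s_k\ge s_0$. Hence $X_k\ge X\ge1$ and $X_k(1)=1$, while $X_k(m_0)=\bar x$. Where $s_k<-1$, equation (17) gives $(1/X_k-p)X_k'=J_k'-1/p\le0$. Elsewhere $X_k$ equals its decreasing upper bound $1/p$. So $X_k$ is nonincreasing and $F_k$ is convex.

Next, if $y$ is the final level of a maximizer of (16) at $p$, then

$$X_k(p)\le\max\{1/(\alpha p),\,y\}. \tag{18}$$

To prove this, note that $J_k'(t)\le\min\{\alpha y,1/t\}$ for almost all $t<p$. Otherwise a maximizer at $t$ would gain strictly more between $t$ and $p$ than the maximizer at $p$ does, which is impossible. The function $t\mapsto s_0(ty)$ solves the equation in (17) with forcing $\min\{\alpha y,1/t\}$, and its initial value is at least $s_k(m_0)$. Hence $s_k(p)\le s_0(py)$. Since $V(s_0(t))\le\max\{1/\alpha,t\}$, (18) follows.

*Change over one step.* We show that, for $p\in[m,1]$,

$$\Delta(p):=F_k(p)-F_{k-1}(\rho p)+f_k^*(p)\ge0 . \tag{19}$$

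Take a maximizer of (16) at $p$, with final level $y$ and last purchase $q$. Dropping its last step gives

$$J_k(p)-J_{k-1}(\rho p)\le\chi(\alpha py)-\chi(\alpha p(y-q))-\alpha f_k(q). \tag{20}$$

With $y$ fixed, the right side is nonincreasing in $q$ beyond $S_k(p)$. So (20) holds for some $q\le S_k(p)$, which we use from now on.

At $p=m$ the right side of (20) is at most 0. Also $f_k^*(m)=0$ and $s_k(m)\ge s_0(m_0)=s_{k-1}(m_0)$. Hence $\Delta(m)\ge0$.

Now suppose $\Delta(p)\le0$, and write $\xi=X_k(p)$. We claim that $\rho X_{k-1}(\rho p)\ge\xi-q$, and may assume $\xi>q$. By (18),

$$\min\{\alpha p,\,1/(y-t)\}\le1/(\xi-t)\qquad(0\le t\le q).$$

Integrating bounds the difference of the two $\chi$ terms in (20) by $\ln(\xi/(\xi-q))$. Using $f_k^*(p)\ge pq-f_k(q)$ and $\alpha\ge1$, we obtain

$$\begin{aligned}s_k(p)-s_{k-1}(\rho p)&=\Delta(p)-f_k^*(p)+J_k(p)-J_{k-1}(\rho p)\\&\le\ln\frac\xi{\xi-q}-pq=g(p\xi)-g(p(\xi-q)).\end{aligned}$$

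Since $s_k(p)\ge g(p\xi)$, this gives $s_{k-1}(\rho p)\ge g(p(\xi-q))$. Applying $V$ proves the claim. Therefore

$$\Delta'=-\xi+\rho X_{k-1}(\rho p)+S_k(p)\ge0$$

at almost every point where $\Delta\le0$. As $\Delta$ is absolutely continuous and $\Delta(m)\ge0$, (19) follows.

*The controller.* At step $k$ the load clears its curve against the supply. It chooses $\pi\in[m,1]$ and a maximizer $q_k$ of $\pi q-f_k(q)$ such that

$$\rho x_{k-1}+q_k=X_k(\pi). \tag{21}$$

The admissible pairs $(\pi,q)$ form a connected curve from $(m,0)$ to $(1,K_k)$. At the first end, $\rho x_{k-1}\le\rho\bar x\le X(m)\le X_k(m)$, because $pX(p)$ is nondecreasing. At the other end, $\rho x_{k-1}+K_k\ge1=X_k(1)$. So (21) has a solution, and $1\le x_k\le\bar x$.

With $\kappa=1+\ln\alpha$, we show by induction that

$$C_k\le F_k(p)+px_k+\kappa\qquad\text{for all }p\in[m_0,1]. \tag{22}$$

For $k=0$ the right side is smallest at $p=1$, where it equals 0. For $k\ge1$, the induction hypothesis and (19) give

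$$C_k-\pi x_k=C_{k-1}-\rho\pi x_{k-1}-f_k^*(\pi)\le F_{k-1}(\rho\pi)-f_k^*(\pi)+\kappa\le F_k(\pi)+\kappa .$$

Since $F_k$ is convex with slope $-x_k$ at $\pi$, the right side of (22) is smallest at $\pi$. This completes the induction.

Finally, take $p=m_0$ in (22). The bounds $J_k(m_0)\ge-\alpha\,\mathrm{OPT}_k$ and $m_0\bar x\le1/\alpha$ give $C_k\le\alpha\,\mathrm{OPT}_k+1$.

Widening the price range costs little. Rounding prices in $[\rho m,1]$ up to $m$ raises any cost by a factor of at most $1/\rho$. The two bounds of Result 2 therefore imply $\alpha(\theta/\rho,U)\le\alpha(\theta,U)/\rho$.

**Result 3.** *For all heater ratings $K_k\ge d$ and all convex costs as above, the deterministic controller (21) satisfies*

$$C_n\le\frac{\alpha(\theta,U)}{\rho}\,\mathrm{OPT}_n+1 .$$

This is optimal over these markets as $\rho\to1$, since the lower bound of Result 2 applies unchanged when every $K_k\ge\theta/\rho$.

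## V. Narrow-band model

When the band is narrow, it matters whether the benchmark must respect it. We now take $U$ finite and compare with $\mathrm{OPT}^U$. The upper bound applies to the markets of both Sections II and IV. It adapts the randomized threshold of [7] [8] to a leaking store.

Let $\Lambda$ be the concave piecewise linear function with $\Lambda(\rho^{-i})=id$ for integers $i\ge-1$. Then $\Lambda'\le1$, with equality below level 1, and $\Lambda(\rho x)=\Lambda(x)-d$ for $x\ge1$. In a step from level $x$, give the unit at position $t\in[0,q]$ the *weight* $\Lambda'(\rho x+t)\,dt$ and the *effective price* $f_k'(t)/\Lambda'(\rho x+t)$. The effective price is at least $m$ and is nondecreasing in $t$. The total weight after $n$ steps is $nd+\Lambda(x_n)$.

For a threshold $\tau\in[m,1/\beta]$, call a unit *cheap* if its effective price is at most $\tau$. The load buys all cheap units allowed by $K_k$ and $U$, and then whatever it needs to reach level 1. Let $E_k(\tau)$ and $E_k^\circ(\tau)$ be the accumulated weights of the units that are not cheap, for the load and the benchmark respectively. We claim that

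$$E_k+\big(\Lambda(y_k)-\Lambda(x_k)\big)^+\le E^\circ_k . \tag{23}$$

Let a step start at $(x,y)$, and let the cheap purchases lead to $(\tilde x,\tilde y)$. If $x\ge y$, the load reaches each level at no higher marginal price than the benchmark, so $\tilde x\ge\tilde y$. If $x<y$, every position that is cheap for the benchmark is cheap for the load, so the load buys at least as many cheap units. In both cases, by concavity,

$$(\Lambda(\tilde y)-\Lambda(\tilde x))^+\le(\Lambda(y)-\Lambda(x))^+.$$

After the remaining purchases, the left side of (23) equals $E_{k-1}+(\Lambda(y_k)-\Lambda(\tilde x))^+$, and the right side has grown by $\Lambda(y_k)-\Lambda(\tilde y)$. This proves (23) by induction. Consequently,

$$C_n\le\tau\,(nd+\Lambda(U))+(1-\tau)E_n^\circ(\tau),\qquad \mathrm{OPT}_n^U\ge mnd+\int_m^{1/\beta}E^\circ_n(\tau)\,d\tau .$$

By (1), $\beta/(1-\tau)$ is a probability density on $[m,1/\beta]$, and its mean is $\beta m$. Averaging the schedules over this density gives a deterministic controller. By convexity its cost is at most $\beta\,\mathrm{OPT}^U_n+\beta m\Lambda(U)$.

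For a lower bound in the market of Section II, fix $\varepsilon\in(0,1)$ and put

$$\frac1a=\sqrt{\frac2{(1-\varepsilon)\theta}}+\frac{2U}{\varepsilon\theta},\qquad \eta=\varepsilon\Big(1-\frac1U\Big),\qquad \zeta(p)=a\big(m(U-1)+pU\eta\big). \tag{24}$$

We may assume $a\ge1$. A round starts with one step at price $m$ and then repeats a cycle. The cycle consists of $\lceil\ln(1-\eta)/\ln\rho\rceil$ steps at price 1, followed by a descent from 1 to $m$ on a fixed grid of mesh at most $m$. After the opening step, and after each step of a descent, we test whether $x\ge U(1-\zeta(p))$ at the current price $p$. At the first failure, a spike with $\rho U<\rho^{-\ell}\le U$ ends the round. Below, $o(1)$ refers to $\rho\to1$.

In a completed cycle, the load buys at least $U(\eta-\zeta(p))$ at prices $p$ or higher, for each grid price $p$. Since $\zeta(t+m)\le2am(U-1)+aU\eta t$, its cost is at least

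$$U\int_0^1\big(\eta-\zeta(t+m)\big)^+dt\ \ge\ \frac{\eta}{2a}\Big(1-\frac{2aU}{\varepsilon\theta}\Big)^2=\frac{am\eta}{1-\varepsilon}.$$

The benchmark covers this cycle by heating to $1/(1-\eta)+o(1)<U$ at the preceding price $m$. That costs $m\eta/(1-\eta)+o(1)$, and $\eta<\varepsilon$.

For a failure at price $p$, the benchmark instead heats to $U$ at the last price $m$ and tops up at the failure, paying at most $\zeta(p)/a+o(1)$. By (5), the load pays at least $\zeta(p)-o(1)$ during the spike. Every part of the sequence thus has ratio at least $a-o(1)$.

If $U=o(\sqrt\theta)$, letting $\varepsilon\to0$ slowly gives $a\sim\sqrt{\theta/2}$. If $U\le\sqrt{e\theta}$, taking $\varepsilon=1/2$ gives $a>\sqrt\theta/9$. Larger $U$ is covered by Result 2 and (15).

**Result 4.** *Against $\mathrm{OPT}^U$, the ratio $\beta$ is attainable for every band, clearing interval and convex supply. In the limit of fast clearing, the optimal ratio lies between $\sqrt\theta/9$ and $\beta$ for every $U>1$. If $U=o(\sqrt\theta)$, and in particular if $U$ is fixed, it is asymptotic to $\sqrt{\theta/2}$ as $\theta\to\infty$.*

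## VI. Discussion

The guarantees hold for every price sequence in the stated range and at every horizon. They therefore include the spikes and transients left open in [1]. They also bound the value of any price forecaster, since the benchmark already has a perfect one.

The optimal curve has a simple shape. When $U\ge\alpha^*$, the product $xB(x)$ stays between $\alpha^*/\theta$ and $1/\alpha^*$, and by (15) these differ by less than a factor $e$. The bid is thus roughly inversely proportional to the indoor–outdoor temperature difference, which a straight line cannot imitate over a wide range. The load also never heats beyond level $\alpha$, because at a constant price the leakage alone would then break the guarantee.

Finite heater ratings and price impact raise the bound by at most the factor $e^{rh}$. For five-minute clearing and a ten-hour thermal time constant, this is less than one percent.

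Several questions remain. Against $\mathrm{OPT}^U$ with $U\le\theta/\alpha^*$, we have bounds and asymptotics but not the exact ratio. Our lower bounds use fast clearing and a large heater, so a particular slow market or small heater may admit a smaller ratio. The model assumes known positive price bounds, a modulating heater and, as in [1], a constant outdoor temperature. In the last respect the lossless result [9], which allows arbitrary demand, is more general.

## VII. Conclusions

We have found a bid curve that minimizes the worst-case cost ratio of a first-order thermal load in a fast-clearing market. With a wide comfort band its ratio grows as $\sqrt{\theta/e}$, compared with $\sqrt{\theta/2}$ for the best control of lossless storage and at least order $\theta^{2/3}$ for a linear bid. An adaptive version keeps this guarantee, up to the factor $e^{rh}$, under heater limits and arbitrary convex supply curves.

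## VIII. References

[1] N. Hô and D. P. Chassin, "Econophysical dynamics of market-based electric power distribution systems," arXiv:nlin/0602019, 2006.

[2] D. J. Hammerstrom *et al.*, "Pacific Northwest GridWise Testbed Demonstration Projects, Part I: Olympic Peninsula Project," Rep. PNNL-17167, 2007.

[3] S. Li, W. Zhang, J. Lian, and K. Kalsi, "A mechanism design approach for coordination of thermostatically controlled loads," arXiv:1503.02705, 2015.

[4] M. S. Nazir and I. A. Hiskens, "Load synchronization and sustained oscillations induced by transactive control," arXiv:1702.04863, 2017.

[5] A. Borodin and R. El-Yaniv, *Online Computation and Competitive Analysis*. Cambridge Univ. Press, 1998.

[6] C.-K. Chau, G. Zhang, and M. Chen, "Cost minimizing online algorithms for energy storage management with worst-case guarantee," arXiv:1511.07559, 2015.

[7] R. El-Yaniv, A. Fiat, R. M. Karp, and G. Turpin, "Optimal search and one-way trading online algorithms," *Algorithmica*, vol. 30, 2001.

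[8] J. Lorenz, K. Panagiotou, and A. Steger, "Optimal algorithms for k-search with application in option pricing," *Algorithmica*, vol. 55, 2009.

[9] L. Yang, M. H. Hajiesmaili, R. Sitaraman, A. Wierman, E. Mallada, and W. S. Wong, "Online linear optimization with inventory management constraints," *Proc. ACM Meas. Anal. Comput. Syst.*, vol. 4, 2020. See also arXiv:1901.04372.

[10] A. Lechowicz, N. Christianson, M. Hajiesmaili, A. Wierman, and P. Shenoy, "Online smoothed demand management," arXiv:2511.18554, 2025.

[11] K. S. Larsen and S. Wøhlk, "Competitive analysis of the online inventory problem," *Eur. J. Oper. Res.*, vol. 207, 2010.

[12] J. Qin, Y. Chow, J. Yang, and R. Rajagopal, "Online modified greedy algorithm for storage control under uncertainty," arXiv:1405.7789, 2014.

[13] K. Asgari and M. J. Neely, "Optimal regret for online storage control via cumulative policies," arXiv:2609.21262, 2026.

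[14] A. Kim, V. Liaghat, J. Qin, and A. Saberi, "Online energy storage management: an algorithmic approach," in *Proc. APPROX/RANDOM*, 2016.

[15] L. Y. Chen, V. Shah, D. Walsh, and J. R. Marden, "Holding the cold: retention-aware inventory control for industrial refrigeration," arXiv:2610.06601, 2026.
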